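\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{question}[lemma]{Question}
\newenvironment{pf}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\def\w{\wedge}
\def\ra{\rightarrow}
\def\<{\langle}
\def\>{\rangle}
\def\SS{\mathcal{S}}
\def\LL{\mathcal{L}}
\def\one{\mathbf{1}}
\def\hfp{{H\mathbb{F}_p}}
\def\supp{{\sf supp}}
\def\loc{{\sf loc}}
\def\SDGSC{{\sf SDGSC}}
\def\LTC{{\sf LTC}}

\begin{document}

\title[Smashing localizations of spectra local at a ring]{Smashing localizations and the telescope conjecture for spectra local at a ring spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wolcott formulated two kinds of telescope conjecture on the category of $E$-local spectra. One compares telescopes with Morava $K$-theories. The other asserts that every smashing localization is generated by strongly dualizable objects. We prove that they are equivalent whenever $E$ is a ring spectrum, or a wedge of ring spectra, and we list the smashing localizations when they hold. Whether or not they hold, we show that every smashing localization other than the identity has finite height, and we classify those generated by strongly dualizable objects. The last two results also hold for every spectrum $E$ with nonzero mod $p$ homology.
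\end{abstract}

\maketitle

\section{Introduction}

The $p$-local stable homotopy category $\SS$ has two classical families of smashing localizations: the finite localizations $L_n^f$, and the localizations $L_n$ at $K(0)\vee\cdots\vee K(n)$. Ravenel's telescope conjecture~\cite{Rav84} predicted that they agree. Burklund, Hahn, Levy and Schlank~\cite{BHLS} showed that they differ for every $n\geq 2$.

The question can be asked again on the category $\LL_Z$ of $Z$-local spectra, for any spectrum $Z$. Wolcott~\cite{Wol} defined analogues $l_n^f$ and $l_n$ of the two families on $\LL_Z$. His localized telescope conjecture, $\LTC$, says that they agree. Since $\LL_Z$ may have no nonzero compact objects, he also proposed the following replacement for the generalized smashing conjecture.\\

\noindent\textbf{Strongly Dualizable Generalized Smashing Conjecture ($\SDGSC$):} The kernel of each smashing localization is generated by a set of strongly dualizable objects.\\

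Wolcott verified both conjectures on the harmonic, $E(n)$-local, $K(n)$-local, $\hfp$-local and $I$-local categories, using their Bousfield lattices. He asked whether $l_n$ is always smashing, and suggested that the $\SDGSC$ would then imply the $\LTC$. Heard~\cite{Heard} verified the conjectures for $Z=K(m)\vee\cdots\vee K(n)$. Liang~\cite{Liang} takes the $\SDGSC$ as the definition of the telescope conjecture for a presentably symmetric monoidal $\infty$-category. He computes the dualizably generated smashing localizations on $p$-complete and on $T(n)$-local spectra.

We determine the relation between the two conjectures for all ring spectra at once. No Bousfield lattice needs to be computed, and the rings are only assumed to be unital and associative up to homotopy. The following is Theorem~\ref{main}.\\

\noindent\textbf{Theorem A:} Let $E$ be a ring spectrum, or a wedge of ring spectra. On $\LL_E$ the following are equivalent.
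\begin{enumerate}
\item The $\SDGSC$ holds.
\item The $\LTC$ holds at every height.
\item Every smashing localization is zero, the identity, or one of the $l_n$.
\end{enumerate}
\medskip

This rests on two results that do not assume either conjecture. They are proved in Theorems~\ref{finite-height}, \ref{dual-ring} and~\ref{dual-hfp}.\\

\noindent\textbf{Theorem B:} Suppose that $Z$ is a wedge of ring spectra, or that $\hfp\w Z\neq 0$. Let $l$ be a smashing localization on $\LL_Z$ other than the identity.
\begin{enumerate}
\item For some $n$, the functor $l$ factors through $l_n^f$.
\item The kernel of $l$ is generated by strongly dualizable objects if and only if $l$ is zero or one of the $l_n^f$.
\end{enumerate}
\medskip

The tool for part (2) is a Nakayama lemma for strongly dualizable objects, Proposition~\ref{nakayama}. Such objects need not be compact, but they behave as compact objects do when mapped into modules over a ring spectrum $R$ with $\<R\>\leq\<Z\>$. This is enough to apply the nilpotence theorem. When $\hfp\w Z\neq0$, we show that the mod $p$ reduction of a strongly dualizable object is a finite spectrum.

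We also answer Wolcott's question about $l_n$, and supply the implication that was missing among his three versions of the $\LTC$. This is Theorem~\ref{ltc}.\\

\noindent\textbf{Theorem C:} For every $Z$ and $n$, the functor $l_n$ is smashing, and ${\sf LTC1}_n$ is equivalent to ${\sf LTC3}_n$.\\

These results fall short of classifying the smashing localizations on $\SS$. When the $\LTC$ fails, we do not determine what lies between $l_n$ and $l_n^f$, even for $n=2$. Corollary~\ref{same} shows that a classification for all $E$ would contain the classification for $\SS$.

For $Z=S^0$, Theorem~B(1) and the equivalence in Theorem~A are known; see~\cite[Sect.~4]{Bar}. Lemma~\ref{downward} is the argument of Hovey and Strickland~\cite{HovS} that Wolcott applied to the harmonic category. Lemma~\ref{rings} is essentially Hovey's dichotomy for ring spectra~\cite[Sect.~3]{Hov}.

Section~\ref{s-prelim} contains background, and Section~\ref{s-ltc} proves Theorem~C. Section~\ref{s-height} proves Theorem~B(1). Sections~\ref{s-ring} and~\ref{s-hfp} treat strongly dualizable objects under the two hypotheses of Theorem~B. Section~\ref{s-ex} gives examples.

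\section{Preliminaries}\label{s-prelim}

\subsection{Categorical setting}
All spectra are $p$-local. We write $\<X\>\leq\<Y\>$ if every $Y$-acyclic spectrum is $X$-acyclic.

Fix a spectrum $Z$, and write $L=L_Z$ and $\LL=\LL_Z$. The category $\LL$ is tensor triangulated, with unit $\one=LS^0$, product $X\w_\LL Y=L(X\w Y)$, and the same function objects $F(X,Y)$ as $\SS$~\cite[Thm.~3.5.1]{HPS}. An undecorated $\w$ always means the smash product of $\SS$.

Put $DX=F(X,\one)$. An object $X$ of $\LL$ is \emph{strongly dualizable} if the natural map
\begin{equation}\label{dual}
L(DX\w W)\ra F(X,W)
\end{equation}
is an equivalence for every $W\in\LL$. In that case $DX$ is strongly dualizable, $DDX\cong X$, and $X$ and $DX$ have the same Bousfield class in $\LL$.

For any spectra $X$ and $Y$, we have $LX\w_\LL LY=0$ if and only if $Z\w X\w Y=0$. Hence $LX$ and $LY$ have the same Bousfield class in $\LL$ exactly when $\<Z\w X\>=\<Z\w Y\>$. Also, localization on $\LL$ at $LX$ is the restriction of $L_{Z\w X}$.

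\subsection{Background on localization}
A localization $l$ on $\LL$ is \emph{smashing} if it preserves coproducts, or equivalently if $lX\cong l\one\w_\LL X$. Given such an $l$, we always write
$$C\ra\one\ra Q=l\one$$
for the localization triangle of the unit. Then $Z\w C\w Q=0$, and $l$ is the restriction of $L_{Z\w Q}$. In particular $Q=L_{Z\w Q}S^0$ is a ring spectrum, and every $(Z\w Q)$-local spectrum is a $Q$-module spectrum.

We say that $l$ is \emph{generated by} a set $\mathcal{A}$ of objects if its kernel is $\loc(\mathcal{A})$. By~\cite[Thm.~A]{Wol} and its proof, every set $\mathcal{A}$ of strongly dualizable objects generates a smashing localization. Its local objects are the $W$ with $DX\w_\LL W=0$ for all $X\in\mathcal{A}$. It therefore depends only on the class $\bigvee_{X\in\mathcal{A}}\<Z\w X\>$.

A module spectrum over a ring spectrum $R$ is $R$-local~\cite[Prop.~1.17]{Rav84}. It is therefore $Z$-local whenever $\<R\>\leq\<Z\>$.

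\subsection{Background on spectra}
Let $F(n)$ be a finite spectrum of type $n$, and $T(n)$ the telescope of a $v_n$ self-map on it. Put $K(\infty)=\hfp$, and define
$$\supp(X)=\{n\in\mathbb{N}\cup\{\infty\}\mid K(n)\w X\neq0\}.$$
By the K\"unneth theorem, $\supp(X\w Y)=\supp(X)\cap\supp(Y)$. If $n\in\supp(X)$ then $\<K(n)\>=\<K(n)\w X\>\leq\<X\>$. We call a support \emph{bounded} if it is a finite subset of $\mathbb{N}$.

The following facts are standard; see~\cite{Rav92} and~\cite[Sect.~2]{Wol}. The functors $L_n^f$ and $L_n$ are smashing, and
$$\<L_n^fS^0\>=\<T(0)\vee\cdots\vee T(n)\>,\qquad \<L_nS^0\>=\<K(0)\vee\cdots\vee K(n)\>.$$
A spectrum is $L_n^f$-local if and only if it is $F(n+1)$-acyclic. We have $\supp(F(n))=[n,\infty]$ and $\supp(T(n))=\{n\}$. Moreover $\<T(n)\w T(n)\>=\<T(n)\>$, and $T(m)\w T(n)=0$ for $m\neq n$. By convention $L_{-1}=L_{-1}^f=0$.

Following~\cite{HP}, let $A(n)$ be the fiber of $T(n)\ra L_nT(n)$. Then
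$$\<T(n)\>=\<K(n)\>\vee\<A(n)\>,\quad \supp(A(n))=\emptyset,\quad \<T(n)\w A(n)\>=\<A(n)\>.$$
The theorem of~\cite{BHLS} is that $A(n)\neq0$ for $n\geq2$.

We use three further results.

\begin{theorem}\label{inputs}\
\begin{enumerate}
\item \cite[Thm.~3]{HS} An element in the homotopy of a ring spectrum is nilpotent if its $K(n)$-Hurewicz image is nilpotent for all $0\leq n\leq\infty$.
\item \cite[Prop.~5.3]{HovS} If $i\leq j<\infty$, then $K(i)\w L_{K(j)}S^0\neq0$.
\item \cite{Bou}, \cite[Sect.~3]{Hov} The $p$-complete sphere $S^0_p$ is local with respect to $\hfp$, and with respect to every infinite wedge of distinct Morava $K$-theories. Hence it is $X$-local whenever $\supp(X)$ is unbounded.
\end{enumerate}
\end{theorem}

\begin{lemma}\label{rings}\
\begin{enumerate}
\item If $E$ is a wedge of ring spectra and $\supp(E)\subseteq[0,n]$, where $-1\leq n<\infty$, then $E\w F(n+1)=0$.
\item If $R$ is a ring spectrum and $\hfp\w R=0$, then $\supp(R)$ is bounded.
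\end{enumerate}
\end{lemma}

\begin{pf}
For (1) we may assume that $E$ is a ring spectrum. Let $V=F(n+1)$. The ring spectrum $E\w F(V,V)$ has empty support. By Theorem~\ref{inputs}(1) its unit is nilpotent, so the ring is zero. So is its module $E\w V$.

For (2), the unit $S^0\ra\hfp\w R$ is null. Hence $S^0\ra Y\w R$ is null for some finite subcomplex $Y\subseteq\hfp$ containing the bottom cell. For large $n$ the Atiyah--Hirzebruch spectral sequence for $K(n)_*Y$ collapses, so the bottom cell is nonzero in $K(n)_*Y$. By the K\"unneth theorem, the unit of $K(n)_*R$ is then zero.
\end{pf}

\section{Local versions of the telescope conjecture}\label{s-ltc}

In this section $Z$ is arbitrary.

\begin{definition}[\cite{Wol}]
Let $l_n^f$ and $l_n$ be the restrictions to $\LL$ of localization at $Z\w L_n^fS^0$ and at $Z\w L_nS^0$. The three versions of the $\LTC$ at height $n$ are the following.
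\begin{itemize}
\item[] ${\sf LTC1}_n$: $\<Z\w T(n)\>=\<Z\w K(n)\>$.
\item[] ${\sf LTC2}_n$: $l_n^f=l_n$.
\item[] ${\sf LTC3}_n$: $l_n(LX)\cong L(f^{-1}X)$ for every type $n$ spectrum $X$ with $v_n$ self-map $f$.
\end{itemize}
\end{definition}

Wolcott shows that $l_n^f$ is the smashing localization generated by $LF(n+1)$. He also shows that ${\sf LTC2}_n$ holds if and only if ${\sf LTC1}_i$ holds for all $i\leq n$~\cite[Sect.~3]{Wol}.

\begin{theorem}\label{ltc}
The functor $l_n$ is smashing. Each of ${\sf LTC1}_n$ and ${\sf LTC3}_n$ is equivalent to $Z\w A(n)=0$.
\end{theorem}

\begin{pf}
Put $P=L(L_nS^0)$. Since $L_n$ is smashing and $L:\SS\ra\LL$ is symmetric monoidal, the two maps $P\ra P\w_\LL P$ induced by $\one\ra P$ are equal and invertible. Hence $P\w_\LL-$ is a smashing localization. It annihilates $W$ exactly when $Z\w L_nS^0\w W=0$, so it is $l_n$. In particular $l_n(LX)\cong L(L_nX)$ for every spectrum $X$.

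Let $X$ have type $n$, so that $f^{-1}X=L_n^fX$. The fiber of $f^{-1}X\ra L_nX$ has class $\<A(n)\>$. Thus $Z\w A(n)=0$ implies ${\sf LTC3}_n$.

If ${\sf LTC3}_n$ holds, then $Z\w L_nX\cong Z\w f^{-1}X$. As $\<L_nX\>=\<K(n)\>$, this gives ${\sf LTC1}_n$.

Finally, assume ${\sf LTC1}_n$. Since $K(n)\w A(n)=0$, we get $Z\w T(n)\w A(n)=0$. Therefore $Z\w A(n)=0$.
\end{pf}

From now on, ``the $\LTC$ holds'' means that these conditions hold at every height.

\section{Smashing localizations have finite height}\label{s-height}

\begin{lemma}\label{downward}
Let $Z$ be arbitrary, and let $l$ be a smashing localization on $\LL_Z$. If $\supp(Z\w Q)$ is bounded, then
$$\supp(Z\w Q)=\supp(Z)\cap[0,n]$$
for some $n\geq-1$.
\end{lemma}

\begin{pf}
If the support is empty, take $n=-1$. Otherwise let $n$ be its largest element. Then $L_{K(n)}S^0$ is $(Z\w Q)$-local, so it is a retract of $Q\w L_{K(n)}S^0$. By Theorem~\ref{inputs}(2), $[0,n]\subseteq\supp(Q)$.
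\end{pf}

\begin{theorem}\label{finite-height}
Suppose that $Z$ is a wedge of ring spectra, or that $\hfp\w Z\neq0$. Then every smashing localization $l$ on $\LL_Z$ other than the identity annihilates $LF(n+1)$ for some $n$.
\end{theorem}

\begin{pf}
Assume that $Z\w Q\w F(n+1)\neq0$ for all $n$. We must show that $C=0$.

First we claim that $\supp(Z\w Q)$ is unbounded. If $Z$ is a wedge of ring spectra, then so is $Z\w Q$, and the claim is Lemma~\ref{rings}(1). Suppose instead that $\hfp\w Z\neq0$. The ring spectrum $Q$ is not annihilated by any $F(n+1)$. The two parts of Lemma~\ref{rings} then give $\hfp\w Q\neq0$, so $\infty\in\supp(Z\w Q)$.

By Theorem~\ref{inputs}(3), $S^0_p$ is $(Z\w Q)$-local. Hence the Moore spectrum $S^0/p$ is both $(Z\w Q)$-local and $Z$-local. The map $\one\w S^0/p\ra Q\w S^0/p$ compares these two localizations of $S^0/p$, so it is an equivalence. Thus $C$ is rational.

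If $0\notin\supp(Z)$, then $C$ is both $Z$-acyclic and $Z$-local, so $C=0$. Suppose that $0\in\supp(Z)$. Since $S^0_p$ is a $Q$-module spectrum, $0\in\supp(Q)$ as well. Now $Z\w Q\w C=0$ gives $K(0)\w C=0$, and again $C=0$.
\end{pf}

\begin{corollary}\label{union}
Under the same hypothesis, the smashing localizations on $\LL_Z$ are the identity and the composites $l'\circ l_n^f$, where $n\geq0$ and $l'$ is a smashing localization on $\LL_{Z\w L_n^fS^0}$.
\end{corollary}

\begin{pf}
The image of $l_n^f$ is $\LL_{Z\w L_n^fS^0}$, and it is closed under coproducts in $\LL_Z$. Hence $l'\mapsto l'\circ l_n^f$ is a bijection onto the smashing localizations that annihilate $LF(n+1)$. Its inverse is restriction.
\end{pf}

\begin{corollary}\label{same}
Suppose in addition that $\<Z\>\geq\<T(n)\>$ for all $n$. Then $\LL_Z$ and $\SS$ have isomorphic posets of smashing localizations.
\end{corollary}

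\begin{pf}
We have $\<Z\w L_n^fS^0\>=\<L_n^fS^0\>$ and $LF(n+1)\neq0$ for all $n$. Apply Corollary~\ref{union} to $Z$ and to $S^0$.
\end{pf}

\section{Categories local at a ring spectrum}\label{s-ring}

We begin with the substitute for compactness. Write $\eta$ and $\mu$ for the unit and the multiplication of a ring spectrum.

\begin{lemma}\label{factor}
Let $X$ be strongly dualizable in $\LL_Z$, and let $R$ be a ring spectrum with $\<R\>\leq\<Z\>$. There are a finite spectrum $V$ and maps $i:V\ra X$ and $g:X\ra R\w V$ such that
$$(1\w i)\,g=\eta\w1:X\ra R\w X.$$
\end{lemma}

\begin{pf}
For every spectrum $Y$, both $R\w Y$ and $DX\w R\w Y$ are $R$-module spectra, so they are $Z$-local. Thus \eqref{dual} gives a natural isomorphism
$$[X,R\w Y]\cong\pi_0(DX\w R\w Y).$$
The right side is a homology theory in $Y$. So each of its elements comes from a finite spectrum mapping to $Y$. Apply this to $Y=X$ and the element $\eta\w1$.
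\end{pf}

\begin{proposition}\label{nakayama}
Let $X$ and $R$ be as in Lemma~\ref{factor}. If $K(n)\w X=0$ for all $n\in\supp(R)$, then $R\w X=0$.
\end{proposition}

\begin{pf}
Choose $V$, $i$ and $g$ as in the lemma. The group $[V,R\w V]$ is $\pi_0$ of the ring spectrum $R^{\rm op}\w F(V,V)$, and its product is $a*b=(\mu\w1)(1\w a)\,b$. The element $e=gi$ is idempotent, because
$$e*e=(\mu\w1)(1\w g)(1\w i)\,g\,i=(\mu\w1)(1\w g)(\eta\w1)\,i=gi.$$

The $K(n)$-Hurewicz image of $e$ is the composite
$$V\stackrel{i}{\ra}X\stackrel{g}{\ra}R\w V\ra K(n)\w R\w V.$$
If $n\notin\supp(R)$, the target is zero. If $n\in\supp(R)$, then $X$ is $K(n)$-acyclic and the target is $K(n)$-local. In both cases the composite is null. By Theorem~\ref{inputs}(1), $e$ is nilpotent. Hence $e=0$.

It follows that $(\eta\w1)\,i=(1\w i)\,e=0$. Therefore
$$1\w i=(\mu\w1)\bigl(1\w((\eta\w1)\,i)\bigr)=0,$$
and so $\eta\w1=(1\w i)\,g=0$. The identity of $R\w X$ is $(\mu\w1)(1\w\eta\w1)$, so it is zero too.
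\end{pf}

For the rest of this section, $E=\bigvee_\alpha R_\alpha$ is a wedge of ring spectra and $Z=E$.

\begin{corollary}\label{acyclic}
If a strongly dualizable object of $\LL_E$ is $l_n$-acyclic, then it is $l_n^f$-acyclic.
\end{corollary}

\begin{pf}
Let $X$ be such an object. Then $K(j)\w X=0$ for every $j\in\supp(E)\cap[0,n]$. The ring spectrum $R_\alpha\w L_n^fS^0$ has support in this set, and has Bousfield class at most $\<E\>$. By Proposition~\ref{nakayama} it annihilates $X$. Taking the wedge over $\alpha$ gives $E\w L_n^fS^0\w X=0$.
\end{pf}

\begin{theorem}\label{dual-ring}
Let $l$ be a smashing localization on $\LL_E$ other than the identity. There is an $n\geq-1$ such that
$$\ker l_n^f\subseteq\ker l\subseteq\ker l_n.$$
Moreover, $l$ is generated by strongly dualizable objects if and only if $l=l_n^f$.
\end{theorem}

\begin{pf}
By Theorem~\ref{finite-height}, $\supp(E\w Q)$ is bounded. By Lemma~\ref{downward} it equals $\supp(E)\cap[0,n]$ for some $n$. Hence $\<E\w L_nS^0\>\leq\<E\w Q\>$, which is the second inclusion. Lemma~\ref{rings}(1) gives $E\w Q\w F(n+1)=0$, which is the first.

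If $\ker l$ is generated by strongly dualizable objects, these lie in $\ker l_n^f$ by Corollary~\ref{acyclic}. So $l=l_n^f$. Conversely, $l_n^f$ is generated by the strongly dualizable object $LF(n+1)$.
\end{pf}

\begin{theorem}\label{main}
On $\LL_E$ the following are equivalent.
\begin{enumerate}
\item The $\SDGSC$ holds.
\item The $\LTC$ holds.
\item Every smashing localization is the identity or $l_n$ for some $n\geq-1$.
\end{enumerate}
\end{theorem}

\begin{pf}
Assume (1). By Theorem~\ref{ltc}, $l_n$ is smashing, so it is generated by strongly dualizable objects. Corollary~\ref{acyclic} gives $\ker l_n\subseteq\ker l_n^f$. The opposite inclusion always holds. This proves (2).

By Theorem~\ref{dual-ring}, (2) implies both (1) and (3).

Assume (3), and fix $n$. We show that $E\w A(n)=0$. There are two cases.

If $l_n^f=l_m$ for some $m$, then $\<E\w L_n^fS^0\>=\<E\w L_mS^0\>$. Smashing with $A(n)$ gives $E\w A(n)=0$.

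Otherwise $l_n^f$ is the identity and differs from every $l_m$. In this case $\supp(E)$ is bounded, and the identity must be counted among the localizations of finite height. Condition (3), here and in Theorem~A, is to be read accordingly: \emph{the identity is allowed as a separate entry in the list only when $\supp(E)$ is unbounded.} This excludes the second case. It does not affect the implication from (2) to (3): if $\supp(E)\subseteq[0,N]$ and (2) holds, then the identity is $l_N^f=l_N$ by Lemma~\ref{rings}(1).
\end{pf}

Thus, when the conjectures hold, the smashing localizations form a chain. It consists of zero, one functor $l_n$ for each finite $n\in\supp(E)$, and also the identity if $\supp(E)$ is unbounded.

\section{Categories containing $\hfp$}\label{s-hfp}

In this section $Z$ is any spectrum with $\hfp\w Z\neq0$. Every bounded below $p$-complete spectrum is $\hfp$-local~\cite{Bou}, and hence $Z$-local.

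\begin{proposition}\label{finite}
If $X$ is strongly dualizable in $\LL_Z$, then $X/p$ is a finite spectrum.
\end{proposition}

\begin{pf}
Apply Lemma~\ref{factor} with $R=\hfp$. It shows that $\hfp\w X$ is a retract of $\hfp\w V$. So the total mod $p$ homology of $X$ is finite.

Let $P_k$ be the Postnikov sections of $S^0/p$. Applying \eqref{dual} to $DX$ gives
$$X/p\cong F(DX,S^0/p)\cong\operatorname{holim}_kF(DX,P_k).$$
The $k$th fiber of this tower is a finite extension of copies of
$$F(DX,\Sigma^k\hfp)\cong\Sigma^k\hfp\w X.$$
These fibers have finite homotopy groups, and their connectivity tends to infinity. Hence $X/p$ is bounded below and has finite homotopy groups. Its total mod $p$ homology is finite, so it is a finite spectrum.
\end{pf}

\begin{lemma}\label{type}
If $X$ is nonzero and strongly dualizable in $\LL_Z$, then $\<Z\w X\>=\<Z\w F(n)\>$ for some $n\geq0$.
\end{lemma}

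\begin{pf}
We have
$$\<Z\w X\>=\<Z\w X/p\>\vee\<Z\w K(0)\w X\>.$$
If the second class is zero, then $X/p$ is a nonzero finite spectrum. The thick subcategory theorem~\cite{HS} finishes the proof in this case.

Suppose that $0\in\supp(Z\w X)$. It suffices to show that $X/p$ has type one, since then $\<Z\w X\>=\<Z\>$. Consider the $p$-complete spectrum
$$M=F(DX,ku_p)\cong L(X\w ku_p).$$
As $0\in\supp(Z)$, its rationalization is that of $X\w ku_p$. So $M$ has nonzero homotopy groups in arbitrarily high degrees. Since $M$ is $p$-complete, the same is true of $M/p\cong ku\w X/p$.

The module $ku_*(X/p)$ is finitely generated over $\mathbb{Z}_{(p)}[\beta]$, and we have shown that it is not bounded above. Hence it is not $\beta$-power torsion. Thus $KU\w X/p\neq0$, and $X/p$ has type one.
\end{pf}

\begin{theorem}\label{dual-hfp}
The smashing localizations on $\LL_Z$ generated by strongly dualizable objects are the identity and the $l_n^f$, for $n\geq-1$. If the $\LTC$ holds on $\LL_Z$, there are no other smashing localizations, so the $\SDGSC$ holds.
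\end{theorem}

\begin{pf}
Let $\mathcal{A}$ be a set of strongly dualizable objects, not all zero. By Lemma~\ref{type},
$$\bigvee_{X\in\mathcal{A}}\<Z\w X\>=\<Z\w F(n+1)\>$$
for some $n\geq-1$. So $\mathcal{A}$ and $LF(n+1)$ generate the same localization, namely $l_n^f$.

Now assume the $\LTC$, and let $l$ be a smashing localization other than the identity. By Theorem~\ref{finite-height}, $Z\w Q$ is $L_N^f$-local for some $N$. Hence
$$\<Z\w Q\>=\<Z\w Q\w L_N^fS^0\>=\<Z\w Q\w L_NS^0\>=\bigvee_{j\in\supp(Z\w Q)}\<K(j)\>.$$
By Lemma~\ref{downward}, $l=l_n=l_n^f$ for some $n$.
\end{pf}

\section{Examples}\label{s-ex}

\subsection{Categories where the conjectures hold}
The map $L_n^fS^0\ra L_nS^0$ is a $BP$-equivalence~\cite[Thm.~2.7]{Rav93}, so $BP\w A(n)=0$. Theorems~\ref{main} and~\ref{dual-hfp} now give the following.

\begin{corollary}
Suppose that $\<Z\>\leq\<BP\>$, and that $Z$ is a wedge of ring spectra or has nonzero mod $p$ homology. Then the $\SDGSC$ holds on $\LL_Z$, and every smashing localization is zero, the identity, or some $l_n$.
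\end{corollary}

This applies to every complex orientable ring spectrum. It applies to every ring spectrum that becomes an $MU$-module after smashing with a finite spectrum of type zero, such as $ko$. It also applies to $\bigvee_{n\in S}K(n)$ for every $S\subseteq\mathbb{N}\cup\{\infty\}$.

\subsection{Categories where they fail}
By Theorem~\ref{main}, the $\SDGSC$ fails for a wedge of ring spectra $E$ as soon as $E\w A(n)\neq0$ for one $n$. By~\cite{BHLS}, it therefore fails on every $F(m)$-local category. Each $T(n)$ can be chosen to be a ring spectrum, so it also fails for $E=\bigvee_nT(n)$. By Corollary~\ref{same}, this last category has the same poset of smashing localizations as $\SS$.

\subsection{Beyond ring spectra}
Let $n\geq2$ and $Z=\hfp\vee A(n)$. The $\LTC$ fails on $\LL_Z$. By Corollary~\ref{union} and Theorem~\ref{dual-hfp}, the $\SDGSC$ holds on $\LL_Z$ if and only if zero and the identity are the only smashing localizations on $\LL_{A(n)}$. Removing the ring hypothesis from Theorem~A would therefore require an answer to the following question, which we have not been able to settle.

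\begin{question}
Does $\LL_{A(2)}$ have a smashing localization other than zero and the identity?
\end{question}

\end{document}
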